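\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Main result}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vr}[2]{\mathbf{VR}(#1;#2)}
\newcommand{\cech}[2]{\check{\mathbf{C}}(#1;#2)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The critical scales of the Vietoris--Rips complexes of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scale is critical for the Vietoris--Rips filtration of a metric space if homology is born or dies there. By a theorem of Adamaszek and Adams, the critical scales of the circle form a single increasing sequence. We determine which numbers occur as critical scales of round spheres: a number $r$ between $\pi/2$ and $\pi$ is critical for some $S^n$ if and only if $\cos r$ is algebraic. Moreover, every point of $(\pi/2,\pi)$ has a neighborhood in which one sphere realizes all of these scales, so that its critical scales there are known exactly. Our main tool is a class of rigid symmetric configurations, called \emph{locks}, which can be made to verify a polynomial equation. The same results hold for \v{C}ech complexes. As a consequence we disprove conjectures of Adams, Bush, and Virk and of Adams, Jauhari, and Mallick.
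\end{abstract}
\maketitle

\section{Introduction}

The \emph{Vietoris--Rips complex} $\vr{X}{r}$ of a metric space $X$ is formed by the finite sets of diameter less than $r$. For a closed Riemannian manifold and small $r$ it recovers the manifold, as does the complex of a sufficiently dense sample \cite{Hausmann,Latschev}. Persistent homology lets $r$ grow further and records the \emph{critical scales}, at which homology classes are born or die. Adamaszek and Adams \cite{AA} found all of them for the circle. With circumference $2\pi$ they are the numbers $2\pi l/(2l+1)$, and between them the complex is an odd-dimensional sphere. The same authors asked what happens for the unit sphere $S^n$ with its geodesic metric.

The first critical scale of $S^n$ is $\arccos(-1/(n+1))$, slightly more than $\pi/2$ \cite{LMO}. The next homotopy type is known for $S^2$ \cite{Katz91,LMO}, and for the metric thickening of any sphere at that scale \cite{AAF}. Adams, Bush, and Virk \cite{ABV} proved that infinitely many changes follow, and conjectured that they occur along an increasing sequence of scales. The work closest to ours is that of M\'emoli and Wang \cite{MW}. They show that every critical scale is the diameter of a finite stationary configuration, and that there are finitely many in each homological degree. Extending results on $S^2$ \cite{Katz89,KMW}, they construct stationary diameters with iterated accumulation points. They also show that in general metric spaces a stationary diameter need not be critical.

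In this paper we determine the critical scales of spheres. There is one restriction, which comes from the semialgebraic nature of the problem: the cosine of a critical scale is algebraic. We prove that beyond $\pi/2$ there is no other. For instance, $\arccos(-2^{-1/3})$ is a critical scale of some sphere, while $2$ is a critical scale of none.

Our tools are \emph{locks}. These are finite configurations, invariant under a $2$-group, which can be neither moved nor enlarged without increasing their diameter. We show that the diameter of a lock is a critical scale. We then build locks which run a short program, one point for each instruction, and the program checks that the scale is a root of a given polynomial. The instruction set is fixed, so the dimension does not depend on the polynomial.

The \emph{\v{C}ech complex} $\cech{S^n}{r}$ is the nerve of all open balls of radius $r$. It was also computed for the circle in \cite{AA}. Adams, Jauhari, and Mallick \cite[Section~8]{AJM} conjectured that it always has the homotopy type of a finite complex. Locks apply to \v{C}ech complexes as well, and the conjecture turns out to be false.

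\begin{theorem*}[Theorems~\ref{thm:main}, \ref{thm:cech} and Corollary~\ref{cor:baire}]
Every point of $(\frac\pi2,\pi)$ has an open neighborhood $I$ and a dimension $n$ with the following properties.
\begin{itemize}
\item[(a)] The critical scales in $I$ of $\vr{S^n}{-}$, and also those of $\cech{S^n}{-}$, are exactly
$$\{r\in I~:~\cos r\ \text{is algebraic}\}.$$
\item[(b)] For every $n'\geq n$ the critical scales of $\vr{S^{n'}}{-}$ and of $\cech{S^{n'}}{-}$ are dense in $I$. For a residual set of $r\in I$ neither complex is homotopy equivalent to a finite complex.
\end{itemize}
In no dimension is a scale with transcendental cosine critical.
\end{theorem*}

The range of scales is the largest possible, since both complexes are homotopy equivalent to the sphere for $r\leq\frac\pi2$. The last sentence of the theorem is a quick consequence of \cite{MW}; the new content is in (a) and (b). The dimensions we obtain are very large.

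\subsection*{Contents of the paper}
Section~\ref{sect:prelim} fixes notation and treats transcendental scales. In Section~\ref{sect:locks} we define locks and show that they produce critical scales. Section~\ref{sect:tower} gives one polynomial system which recognizes all algebraic numbers, and Section~\ref{sect:diagonal} puts it in diagonal form. We turn its solutions into locks at scales near $\pi$ in Section~\ref{sect:near}, and move these to arbitrary scales in Section~\ref{sect:all}. The main result is proved for Vietoris--Rips complexes in Section~\ref{sect:main} and for \v{C}ech complexes in Section~\ref{sect:cech}.

\section{Preliminaries}
\label{sect:prelim}

Homology has coefficients in $\FF_2$. We write $\|x\|$ for the Euclidean norm and $|x|$ for the vector of absolute values of the coordinates. Points of a simplicial complex are viewed as finitely supported probability measures on its vertices.

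\subsection*{Critical scales}
\begin{definition}
A scale $r$ is \emph{critical} for an increasing family of complexes $K(-)$ if there is an $i$ such that $H_i(K(r+\eps),K(r))\neq0$ for all sufficiently small $\eps>0$.
\end{definition}

\begin{proposition}
\label{prop:finite}
For all $n$ and $k$ there is a finite set $F_k$ of scales with algebraic cosine such that $\vr{S^n}{r}\hookrightarrow\vr{S^n}{s}$ is $k$-connected whenever $0<r<s<\pi$ and $[r,s)\cap F_k=\emptyset$.
\end{proposition}
\begin{proof}
We use the finite-label connectivity criterion of \cite{MW}, valid for any metric space $X$. It implies that $\vr{X}{r}\hookrightarrow\vr{X}{s}$ is $k$-connected if the inclusions $\{x\in X^q:\operatorname{diam}x<r\}\hookrightarrow\{x\in X^q:\operatorname{diam}x<s\}$ are homotopy equivalences for all $q\leq k+1$. The function $\cos\operatorname{diam}$ on $(S^n)^q$ is continuous, semialgebraic, and defined over $\QQ$. By Hardt's theorem \cite[Section~9.3]{BCR} it is a locally trivial fibration away from finitely many algebraic values. This settles the case $[r,s]\cap F_k=\emptyset$. We may allow $s\in F_k$ because $\vr{S^n}{s}$ is the union of the complexes at smaller scales.
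\end{proof}

Thus critical scales have algebraic cosine. Moreover, in each degree the relative homology between $r$ and $r+\eps$ is independent of $\eps$ for small $\eps$, and the relative homology between $r$ and $s$ vanishes if $[r,s)$ contains no critical scale.

\subsection*{Orbits}
Let a finite $2$-group $H$ act orthogonally on a Euclidean space. Define
$$D(x,y)=\min_{h\in H}\tfrac14\|x+hy\|^2,\qquad \ov(x,y)=\max_{h\in H}\langle -x,hy\rangle,$$
so that $D(x,y)=\frac14(\|x\|^2+\|y\|^2)-\frac12\ov(x,y)$. For unit vectors $D(x,y)=\cos^2(d/2)$, where $d$ is the largest distance between a point of $Hx$ and a point of $Hy$. We call $p=\cos^2(r/2)$ the \emph{level} of the scale $r$. The scales in $(\frac\pi2,\pi)$ correspond to the levels in $(0,\frac12)$. Let $p_H$ be the maximum of $D(x,x)$ over unit vectors.

\subsection*{Fixed points}
Our complexes are infinite-dimensional, so classical Smith theory does not apply to them. We use instead the generalized Sullivan conjecture, proved in \cite{Carlsson,Lannes}: for a finite $2$-group $H$ and a finite $H$-complex $Q$, the map $(Q^H)^\wedge\to(Q^\wedge)^{hH}$ is a weak equivalence. Here $\wedge$ is the Bousfield--Kan completion at $2$ \cite{BK}.

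\begin{lemma}
\label{lem:sullivan}
Let $C_1\leftarrow C_2\leftarrow\cdots$ be a tower of $H$-complexes with $\widetilde H_i(C_m)=0$ for $i\leq m$. Let $C_1\to Q$ be an $H$-map to a space with the $H$-homotopy type of a finite $H$-complex. For any compatible maps $S^N\to C_m^H$, the composite $S^N\to Q^H$ is zero on reduced homology.
\end{lemma}
\begin{proof}
After two suspensions the spaces $C_m$, $Q$, and $Q^H$ are simply connected. Then $C_m^\wedge$ is $m$-connected, so $\operatorname{holim}C_m^\wedge$ and its homotopy fixed points are weakly contractible. The map from the sphere to $(Q^\wedge)^{hH}\simeq(Q^H)^\wedge$ factors through these homotopy fixed points, and $Q^H\to(Q^H)^\wedge$ is a homology isomorphism.
\end{proof}

\section{Locks produce critical scales}
\label{sect:locks}

In this section we introduce locks. They carry cross-polytopal homology classes, of the kind used in \cite[Section~8]{AA}, in the fixed set of a Vietoris--Rips complex.

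The \emph{slack} of a unit vector $x$ at level $p$ is $D(x,x)/p-1$. A finite set $\Sigma$ of unit vectors is \emph{$\tau$-admissible at level $p$} if all its slacks are nonnegative and
$$D(x,y)\geq p-\tau\sigma\quad\text{for all }x,y\in\Sigma,$$
where $\sigma$ is the largest slack. For $\tau=0$ this says that $H\Sigma$ has diameter at most $r$. The tolerance $\tau$ will absorb errors in our constructions. Given points $a_0^\pm,\ldots,a_N^\pm$, a \emph{transversal} is a set obtained by choosing one sign for each index.

\begin{definition}
\label{def:lock}
Unit vectors $a_0^\pm,\ldots,a_N^\pm$ form a \emph{$\tau$-lock at level $p$} if the following hold, with $A=\bigcup_kHa_k^+$.
\begin{itemize}
\item[(L1)] The orbits $Ha_k^+$ are distinct, no $a_k^-$ lies in $A$, every transversal is $0$-admissible at level $p$, and $D(a_k^+,a_k^+)=p$.
\end{itemize}
There are a constant $C_A$ and neighborhoods of the $a_k^+$ such that, if $\eps\geq0$ is small and $\Sigma$ is $\tau$-admissible at level $p-\eps$ and contains a point $x_k$ in the $k$-th neighborhood for each $k$, then
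\begin{itemize}
\item[(L2)] $\|x_k-a_k^+\|\leq C_A\eps$ for all $k$;
\item[(L3)] if $\eps=0$ then $\Sigma\subseteq A$.
\end{itemize}
A \emph{lock} is a $0$-lock. A \emph{weak lock} satisfies \emph{(L1)} and \emph{(L3)} with $\tau=0$.
\end{definition}

Note that a $\tau$-lock is a $\tau'$-lock for all $0\leq\tau'\leq\tau$.

\begin{theorem}
\label{thm:lock}
Let a finite $2$-group $H$ act orthogonally on $\RR^{n+1}$, and let $r\in(\frac\pi2,\pi)$ have level $p$.
\begin{itemize}
\item[(a)] If there is a weak lock at level $p$, then every neighborhood of $r$ contains a critical scale of $\vr{S^n}{-}$.
\item[(b)] If there is a lock at level $p$, then $r$ is a critical scale of $\vr{S^n}{-}$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $K(s)=\vr{S^n}{s}$. The fixed set $K(s)^H$ is the complex whose simplices are the finite sets of orbits with union of diameter less than $s$. Let $U_a$, for $a\in A$, be open balls about the points of $A$ of one small radius, and let $V_k$ be the union of those centered on $Ha_k^+$. By (L3) and compactness there is an $r'>r$ such that an invariant set of diameter less than $r'$ which meets every $V_k$ lies in their union.

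Let $\omega$ be the $N$-cochain on $K(r')^H$ equal to $1$ on the simplices with one vertex in each $V_k$, and to $0$ on the others. An $(N+1)$-simplex has either no such face or exactly two, so $\omega$ is a cocycle. It vanishes on $K(r)^H$, since $A$ has diameter $r$. The transversals define a map from the boundary $S^N$ of a cross-polytope to $K(s)^H$ for every $s>r$, and $\omega$ takes the value $1$ on this cycle.

There is an equivariant retraction $f$ of $S^n$ onto a finite set $Y$ containing all $a_k^\pm$, which moves points as little as we like and preserves each $U_a$ and the complement of their union. To obtain it, choose a fine net in the intersection of each of these sets with the fixed set of each subgroup, and define $f$ orbit by orbit. Put $K_Y=\vr{Y}{r'}$.

(a) Let $r_-<r<r_+<r'$. A suitable $f$ maps $(K(r_+),K(r_-))$ to $(K_Y,\vr{Y}{r})$. The cycle survives in the fixed set of the mapping cone of the second pair, where $\omega$ detects it. By Lemma~\ref{lem:sullivan} for a constant tower, the first pair has nonzero homology. Hence $[r_-,r_+)$ contains a critical scale.

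(b) Here the smaller scale must stay equal to $r$, so we record some moments as well. Let $E=(\RR\oplus\RR^{n+1})^A$, with the natural action of $H$, and for a measure $\mu$ let
$$\Phi(\mu)=\Big(\int_{U_a}(1,x)\,d\mu\Big)_{a\in A}\in E .$$
We claim that, if the balls are small enough, no $\mu\in K(r)$ whose support meets every $U_a$ has $\Phi(\mu)\in E^H$.

Suppose that there is such a $\mu$. Let $m_a$ be its barycenter on $U_a$, so that $m_{ha}=hm_a$ and $\langle m_a,m_b\rangle\geq\cos r$ for all $a,b$. Let $\rho$ be the largest distance from a support point in some $U_a$ to $a$. Then $\|m_a\|=1-O(\rho^2)$, so the normalized barycenters are $0$-admissible at level $p-O(\rho^2)$. By (L2) we get $m_a=a+O(\rho^2)$. A support point $x\in U_a$ therefore satisfies $\langle x,b\rangle\geq\cos r-O(\rho^2)$ for all $b\in A$. If $\langle a,ha\rangle=\cos r$ then also
$$\langle x,hx\rangle=\langle x,ha\rangle+\langle x,h^{-1}a\rangle-\langle a,ha\rangle+O(\rho^2)\geq\cos r-O(\rho^2),$$
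and for the other $h$ we have $\langle x,hx\rangle\geq\cos r$ by continuity. So we may replace $Ha$ by $Hx$ in $A$ and apply (L2) again, which gives $x=a+O(\rho^2)$. Thus $\rho=O(\rho^2)$, and so $\rho=0$. But then the support of $\mu$ contains $A$, which has diameter $r$. This proves the claim.

Let $K_0\subseteq K_Y$ consist of the simplices which miss some $U_a$. By the claim, for small $\eps$ the map $(f,\Phi)$ is an equivariant map of pairs
$$(K(r+\eps),K(r))\longrightarrow(K_Y,K_0)\times(E,E\setminus E^H).$$
The mapping cone $Q$ of the target is $H$-homotopy equivalent to the smash product of $K_Y/K_0$ with the sphere of the representation $E/E^H$. So $Q^H\simeq K_Y^H/K_0^H$, and $\omega$ detects our cycle in $Q^H$. If $r$ were not critical, Proposition~\ref{prop:finite} would give $\eps_1>\eps_2>\cdots$ such that $(K(r+\eps_m),K(r))$ has no homology in degrees up to $m$. The tower of mapping cones would contradict Lemma~\ref{lem:sullivan}.
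\end{proof}

\section{A system which recognizes algebraic numbers}
\label{sect:tower}

We now build a model of a lock in which arbitrary polynomial constraints are allowed. A \emph{system} on a compact set in Euclidean space consists of a \emph{value} function $v$ and finitely many \emph{constraints} $g(x,x')\geq0$, with $g$ continuous and symmetric. A finite set is a \emph{$\sigma$-solution} if $g(x,x')\geq-\sigma$ for all constraints and all its points $x,x'$, equal or not. A \emph{solution} is a $0$-solution. Equations and bounds on absolute values stand for two constraints each, and a condition $g(x)\geq0$ on one point stands for $g(x)+g(x')\geq0$.

\begin{definition}
Points $a_0^\pm,\ldots,a_N^\pm$ of value $v_0$ form a \emph{$C$-stable solution} if the following hold.
\begin{itemize}
\item[(S1)] The $a_k^+$ are distinct, no $a_l^-$ is among them, and every transversal is a solution.
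\end{itemize}
There are a constant $C_A$ and neighborhoods of the $a_k^+$ such that, if a $\sigma$-solution $\Sigma$ contains a point $x_k$ in the $k$-th neighborhood for each $k$, then
\begin{itemize}
\item[(S2)] $|v-v_0|\leq C\sigma$ on $\Sigma$, and $\|x_k-a_k^+\|\leq C_A\sigma$ for all $k$;
\item[(S3)] if $\sigma=0$ then $\Sigma=\{a_0^+,\ldots,a_N^+\}$.
\end{itemize}
\end{definition}

The constant $C_A$ may depend on the solution, but it will be essential that $C$ does not. We achieve this by placing the computation behind a long chain of contractions. The idea is related to Whitney's example of a function with an interval of critical values \cite{Whitney}.

A point of our system is $x=(u,t,\zeta,i,b)$. It has an \emph{address} $u\in[0,1]$, a value $t\in[0,1]$, a \emph{state} $\zeta=(y,z,w)\in[-1,1]^3$, an \emph{instruction} $i\in[0,6]$, and a bit $b\in[0,1]$. Instruction $0$ is \emph{stop}. The instructions $1,\ldots,6$ are the following self-maps of the cube:
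\begin{align*}
\text{zoom:}\quad&(y,z,w)\mapsto(\tfrac12(s+y),z,w),&&s\in\{0,1\},\\
\text{load:}\quad&(y,z,w)\mapsto(y,z,\tfrac12(s+w)),&&s\in\{-1,0,1\},\\
\text{multiply:}\quad&(y,z,w)\mapsto(y,\tfrac12(yz+w),0).
\end{align*}
Let $G(i,\zeta)$ be a rational polynomial map interpolating them, with $G(0,\zeta)=0$. Let $e(i)$ be a rational polynomial equal to $1$ at $0$ and to $0$ at $1,\ldots,6$. Put
$$S(u,u')=u-u'-uu',\qquad P_m=m^2(uu')^2-(u-u')^2 .$$
The constraints are as follows, with (T4) read coordinatewise.
\begin{itemize}
\item[(T1)] $i(i-1)\cdots(i-6)=b(1-b)=e(i)z=e(i)w=0$.
\item[(T2)] $(1-u)(\frac12-u)\geq0$, \ $|y-t|\leq4(1-u)$, \ $|z|\leq4(1-u)$.
\item[(T3)] $P_0P_1\geq0$, \ $P_1P_2\geq0$.
\item[(T4)] $\big|S(u',u)^4(\zeta-G(i,\zeta'))+S(u,u')^4(\zeta'-G(i',\zeta))\big|\leq100P_1^2$.
\item[(T5)] $(u'-u)(e(i)u-e(i')u')\geq0$.
\item[(T6)] $(uu')^2\|x-x'\|^2\leq100(u-u')^2$.
\item[(T7)] $-|t-t'|\geq0$.
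\end{itemize}
All except (T7) are symmetric rational polynomials. To interpret them, let $\Delta=1/u'-1/u$. Then $S(u,u')=uu'(\Delta-1)$, $S(u',u)=-uu'(\Delta+1)$, and $P_m=(uu')^2(m^2-\Delta^2)$. So (T3) forbids $0<|\Delta|<1$ and $1<|\Delta|<2$. Constraint (T4) says $\zeta=G(i,\zeta')$ when $\Delta=1$, and it holds automatically for integer instructions when $\Delta=0$ or $|\Delta|\geq2$. Constraint (T5) forbids addresses below that of a stop, and (T6) allows only one point at each positive address.

\begin{proposition}
\label{prop:tower}
There is a constant $C$ such that this system has a $C$-stable solution of value $t_0$ for every algebraic $t_0\in(0,1)$.
\end{proposition}
\begin{proof}
Let $P\in\ZZ[X]$ be a minimal polynomial of $t_0$, of degree $d$. For a large integer $\ell$ write $t_0=t_\ell+2^{-\ell}y^*$, where $t_\ell$ consists of the first $\ell$ binary digits and $y^*\in[0,1]$. The polynomial $Q(y)=2^\ell P(t_\ell+2^{-\ell}y)$ satisfies $Q(y^*)=0$ and $Q'(y^*)=P'(t_0)\neq0$. Its coefficients are bounded independently of $\ell$ and lie in $2^{-\ell d}\ZZ$. Hence, for an integer $c$ depending only on $t_0$,
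$$2^{-c}Q(y)=\sum_{j=0}^d2^{-j-1}w_jy^j,$$
where each $w_j\in(-1,1)$ has $O(\ell)$ binary digits.

Consider the following program, started in the state $(y,0,0)$. For $j=d,\ldots,0$, load the digits of $w_j$ and multiply. This leads to the state $(y,2^{-c}Q(y),0)$. Then zoom $\ell$ times using the digits of $t_\ell$, which leads to $(t_\ell+2^{-\ell}y,2^{-c}Q(y),0)$. Number the instructions $i_{N-1},\ldots,i_0$ in order of execution, and put $i_N=0$. We have $N=O(\ell)$, with a constant depending on $t_0$. Set $\zeta_N=(y^*,0,0)$ and $\zeta_k=G(i_k,\zeta_{k+1})$, so that $\zeta_0=(t_0,0,0)$. Define
$$a_k^\pm=\big(\tfrac1{k+1},\,t_0,\,\zeta_k,\,i_k,\,\tfrac12(1\pm1)\big).$$
Then (S1) holds.

Let $x_k$ be points of a $\sigma$-solution close to the $a_k^+$. Since we may shrink the neighborhoods, it suffices to treat $\sigma$ below a bound depending on the solution. By (T1) and (T2), the instructions, the bits, and the address of $x_0$ are correct up to $O(\sigma)$, with an absolute constant. By (T3) all addresses are correct up to $O(\sigma)$, with a constant depending on the solution. These last errors enter (T4) only to second order. Therefore the $k$-th instruction is carried out with an error at most $C_0(k+2)^8\sigma$, where $C_0$ is absolute. Also $x_N$ has state $(y,0,0)+O(\sigma)$ for some $y$ near $y^*$, and $x_0$ has $y$-coordinate $t(x_0)+O(\sigma)$ and $z$-coordinate $O(\sigma)$.

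In the maximum norm all instructions are $1$-Lipschitz, except for the $d+1$ multiplications, which are $\frac32$-Lipschitz. So $Q(y)=O(N^9\sigma)$, and hence $y=y^*+O(N^9\sigma)$, with constants depending on $t_0$ but not on $\ell$. Each zoom halves the error in the first coordinate of the state. This gives
$$|t(x_0)-t_0|\leq O(\sigma)+\sum_{k<\ell}2^{-k}C_0(k+2)^8\sigma+2^{-\ell}\,O(N^9\sigma),$$
where only the last constant depends on $t_0$. Choose $\ell$ so that the last term is at most $\sigma$. Together with (T7) we obtain (S2) with an absolute $C$.

If $\sigma=0$ then $x_k=a_k^+$. Any further point has address at least $1/(N+1)$ by (T5). Its address is then one of the $1/(k+1)$ by (T3), and it equals $a_k^+$ by (T6). This proves (S3).
\end{proof}

\section{Diagonal systems}
\label{sect:diagonal}

A \emph{diagonal system} is a system on the unit sphere of $\RR^\nu$, with value $v(Z)=Z_1^2$, whose constraints are \emph{walls} $\sum_aA_aZ_a^2\geq0$ and \emph{rows} $\sum_aB_aZ_aZ_a'\geq0$, with $A,B\in\QQ^\nu$. In this section we reduce the system above to a diagonal one. As in Mn\"ev's universality theorem \cite{Mnev}, we introduce variables for intermediate polynomials. Linear relations among them are imposed by one extra point, the \emph{guard}.

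\begin{proposition}
\label{prop:diagonal}
There are a diagonal system, an open interval $V\subseteq(0,1)$, and a constant $C$ with the following properties. Each algebraic $v_0\in V$ is the value of a $C$-stable solution whose points have $Z_1>0$. A unit vector which satisfies the walls up to $\sigma$ has $Z_a^2\geq1/C-C\sigma$ for all $a$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the space of polynomials in $x$ of degree at most $m$, where $m$ is so large that (T1)--(T6) lie in $\operatorname{Sym}^2\mathcal P$. Choose rational $f_0,\ldots,f_q\in\mathcal P$, with values in $[1,2]$ on the box of Section~\ref{sect:tower}, such that the tensors $f_a\otimes f_a$ span $\operatorname{Sym}^2\mathcal P$. This is possible because such polynomials are dense in an open subset of $\mathcal P$. We include $f_0=1$, $f_1=1+t$, and an affine rescaling of each of the other coordinates.

We use vectors $Z=(X_0,\ldots,X_q,Y,P,Q,E,F,R,S)$ with $\|Z\|^2=\Lambda$, a large integer, and normalize at the end. The two intended kinds of vectors are:
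$$
\begin{array}{l|ccccc}
&X_a&Y&(P,Q)&E&F\\\hline
\text{lift of }x&f_a(x)&1&(3,4)&1&1\\
\text{guard at }t&1&1+t&(4,3)&-1&\pm1
\end{array}
$$
In both cases $R=(X_1^2+Y^2)^{1/2}$, and $S\geq1$ completes the norm. The coordinate $R$ plays the role of $Z_1$. So the value is $(1+(1+t)^2)/\Lambda$, and we take $V=(2/\Lambda,5/\Lambda)$.

We describe the walls in terms of the squared coordinates. Let $\Omega_1$ be the polytope on which $1\leq X_a^2\leq4$, $X_0^2=1$, the $X_a^2$ satisfy all linear relations that hold among the $f_a^2$, and the remaining squares are determined as for a lift. Let $\Omega_2$ be the segment traced out by the guards with $t\in[0,1]$. The walls are rational inequalities defining the cone over $\Omega=\operatorname{conv}(\Omega_1\cup\Omega_2)$. By Hoffman's bound \cite{Hoffman}, a vector which satisfies them up to $\sigma$ has its squares within $O(\sigma)$ of $\Omega$. This gives the last assertion.

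In the rows, a constant term is understood as a multiple of $X_0X_0'$, and $K$ is a large integer.
\begin{itemize}
\item[(1)] $Z_aZ_a'\geq0$ for all coordinates except $E$ and $F$.
\item[(2)] $25+EE'-PP'-QQ'\geq0$.
\item[(3)] $1-EE'+FF'\geq0$.
\item[(4)] $|\lambda|\leq K(1+EE')$, for $\lambda=X_1X_1'-YY'$ and for $\lambda=\sum c_aX_aX_a'$, where $\sum c_af_a=0$ runs through a rational basis of the linear relations.
\item[(5)] $K(16-QQ')+\sum c_aX_aX_a'\geq0$, for each constraint $\sum c_af_a\otimes f_a$ among (T1)--(T6).
\end{itemize}
Lift the points given by Proposition~\ref{prop:tower}, and add the two guards at $t_0$ as $a_{N+1}^\pm$. Substitution shows that (S1) holds.

Let $\Sigma$ be a $\sigma$-solution containing points near all the $a_k^+$. We may assume that $\sigma$ is below an absolute constant. By (1) and (3), all coordinates other than $E$ are positive throughout $\Sigma$. Each $(P,Q)$ is within $O(\sigma)$ of the circular arc from $(3,4)$ to $(4,3)$. By (2), two points with opposite signs of $E$ are within $O(\sigma)$ of opposite ends of this arc. Consequently the squares of a point with $E>0$ are within $O(\sigma)$ of $\Omega_1$, and a point with $E<0$ is within $O(\sigma)$ of a guard.

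Consider a point with $E>0$. By (4) there is a linear functional $\varphi$ on $\mathcal P$ with $X_a=\varphi(f_a)+O(\sigma)$ for all $a$. If $g$, $g'$, and $gg'$ lie in $\mathcal P$, write
$$g\otimes g'+g'\otimes g-gg'\otimes1-1\otimes gg'=\sum c_af_a\otimes f_a .$$
Then $\sum c_af_a^2=0$, so the walls give $\varphi(gg')=\varphi(g)\varphi(g')+O(\sigma)$. By induction on the degree, $\varphi$ is within $O(\sigma)$ of evaluation at a point $x$ of the box. We may take $x$ to be the point of the box nearest to the one read off from the rescaled coordinates, so it depends continuously on $Z$.

Thus each point of $\Sigma$ is within $O(\sigma)$ of a lift or a guard. By (4) they all have the same $t$ up to $O(\sigma)$. By (5) the points $x$ form an $O(\sigma)$-solution of (T1)--(T7). All these constants are independent of $t_0$, so (S2) and (S3) follow from Proposition~\ref{prop:tower}.
\end{proof}

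\section{Locks at scales close to $\pi$}
\label{sect:near}

We next realize the diagonal system by a group of sign changes. Two further properties will be needed in Section~\ref{sect:all}. A group $H$ is \emph{$\delta$-overlapping} if $D(x,y)\leq\frac12-\delta$ for all unit vectors with $D(x,x),D(y,y)\geq(1-\delta)p_H$. A lock is \emph{spanning} if $\ov(a_k^+,\eta)>0$ for all $k$ and all $\eta\neq0$.

\begin{proposition}
\label{prop:base}
There is a $\delta_0>0$ such that for every $\tau$ there is a $T_0$ with the following property. Every $T_*\geq T_0$ has an open neighborhood $I$ and a $\delta_0$-overlapping group $H$ of sign changes which has a spanning $\tau$-lock at level $3/T$ for each algebraic $T\in I$. Moreover $3/p_H\geq T-1$ for $T\in I$.
\end{proposition}

Scale the walls $A$ and rows $B$ of Proposition~\ref{prop:diagonal} so that their entries have absolute value at most $\frac1{10}$. The construction depends on rational numbers $\kappa\in(0,\frac1{10}]$ and $\mu\in[16,32]$, an integer $M\geq100$, and an odd integer $f$. The constants in $O(\cdot)$ depend only on $\tau$ and the diagonal system, and $\kappa$ will be small in terms of these constants.

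The set $L$ of \emph{light} coordinates consists of blocks $L_0,L_1,\ldots,L_\nu$ of size $M$. We call $L_0$ the \emph{pool}. For $q_0\in[0,1]$ and $q\in[0,1]^\nu$, let $\cR(q_0;q)$ be the family of subsets of $L$ with $q_aM$ elements in each $L_a$. We choose $M$ so that these numbers are integers in all cases below. Put $q^*=(\frac12+\kappa,\frac12,\ldots,\frac12)$. The \emph{prescribed} sets are:
\begin{itemize}
\item[(P1)] all subsets of $L$ whose density in the pool lies in $[2/\mu,1-2/\mu]$;
\item[(P2)] the sets in $\cR^*=\cR(1/\mu;q^*)$, and those in $\cR(1/\mu;q^*+B)$ for each row $B$;
\item[(P3)] the sets in $\cR(3/(2\mu);\frac12q^*+A)$ for each wall $A$.
\end{itemize}

Let $\Gamma$ be $\FF_2^L$ modulo the all-ones vector, and let $\widetilde\Gamma=\Gamma\oplus\FF_2^3$. We make a list of $f$ three-dimensional subspaces of $\widetilde\Gamma$, called \emph{planes}. For each prescribed set $d$ it contains a plane $F_d$ with $F_d\cap\Gamma=\{0,d\}$. The other planes meet $\Gamma$ trivially and cover $\widetilde\Gamma\setminus\Gamma$. Repetitions are allowed, so $f$ can be any large odd number. Each plane in the list contributes seven \emph{heavy} coordinates, labelled by its nonzero vectors. A light coordinate is labelled by its image in $\Gamma$.

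Let $J$ be the set of all coordinates. The \emph{class} of a subset of $J$ is the pair in $\FF_2\times\widetilde\Gamma$ formed by its number of heavy coordinates and the sum of its labels. A \emph{word} is a subset of class $(1,0)$. Let $g_d$ change the signs on $d$, and let $H$ consist of the $g_d$ with $d$ of class $(0,0)$. Since $f$ is odd, $J$ is a word, and so
$$D(x,y)=\min_{d\text{ a word}}\tfrac14\|x-g_dy\|^2 .$$
With $s=\{j:x_jy_j<0\}$ we have
\begin{equation}
\label{eq:word}
\tfrac14\|x-g_dy\|^2=\tfrac14\|x-y\|^2+\sum_{j\in d}x_jy_j=\tfrac14\big\||x|-|y|\big\|^2+\sum_{j\in d\triangle s}|x_jy_j| .
\end{equation}
The seven lines of each plane, viewed as a Fano plane, are words. A word with exactly one heavy coordinate consists of the coordinate of $F_d$ labelled $d$, together with $d$ or $L\setminus d$, for some prescribed $d$. Every class is the class of at most three heavy coordinates, and two suffice unless it lies in $\{1\}\times\Gamma$.

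Put $\bar m(v)=2/(1+2\kappa v)$ and $T(v)=7f+\mu+\bar m(v)$, and note that $-4\kappa\leq T'(v)<0$. The \emph{model} $\widehat Z\in\RR^J$ of a unit vector $Z$ of value $v$ equals $1$ on the heavy coordinates, $\sqrt{\mu/M}$ on the pool, and $Z_a\sqrt{\bar m(v)/M}$ on $L_a$. Its squared norm is $T(v)$.

\begin{lemma}
\label{lem:model}
If $\{Z,Z'\}$ is a solution with $Z_1=Z_1'$, then $D(\widehat Z,\widehat Z')\geq3$, with equality if $Z=Z'$.
\end{lemma}
\begin{proof}
A word with three or more heavy coordinates contributes at least $3$, and a line gives equality when $Z=Z'$. For the other words we need the light part to contribute at least $2$. The pool alone does so for the sets in (P1) and for the complements of all prescribed sets. A set in $\cR(q_0;q)$ contributes
$$q_0\mu+\bar m\Big(\tfrac12+\sum_a(q_a-\tfrac12)Z_aZ_a'\Big).$$
In case (P2) this equals $2$ or $2+\bar m\sum B_aZ_aZ_a'$. In case (P3) all $q_a\leq\frac12$, so it is at least the average of its values at $(Z,Z)$ and $(Z',Z')$. The first of these is $2+\bar m\sum A_aZ_a^2\geq2$, and likewise the second.
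\end{proof}

Call $x\in\RR^J$ a \emph{vertex} if $D(x,x)\geq3$. Let $m_a$ be the squared norm of $x$ on $L_a$, and let $m=m_1+\cdots+m_\nu$. Define $Z(x)$ by $Z_a=\pm\sqrt{m_a/m}$, with the sign of the sum of $x$ over $L_a$. (If $m=0$, take any unit vector.) Let $v(x)$ be its value and $\widehat x$ its model. The \emph{excess} of $x$ is $\ex(x)=\|x\|^2-T(v(x))$.

We will use the following elementary fact twice. Suppose numbers $t_j$ are given on $L$, and no set in $\cR^*$ has a sum more than $\eps$ below the average over $\cR^*$. Then
\begin{equation}
\label{eq:sort}
\sum_a\sum_{j\in L_a}\big|t_j-\text{mean of $t$ on $L_a$}\big|\leq64\eps .
\end{equation}
Indeed, if $M$ numbers have mean zero, then the $qM$ smallest have sum at most $-\frac12\min(q,1-q)\sum|t_j|$. We apply this in each block.

\begin{lemma}
\label{lem:vertex}
Every vertex has $\ex(x)\geq0$. If $\ex(x)\leq\sigma\leq4\kappa$, then $\{Z(x)\}$ is an $O(\sigma)$-solution and $\sum_j|x_j^2-\widehat x_j^2|=O(\sigma)$.
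\end{lemma}
\begin{proof}
Call $\sum_{j\in d}x_j^2$ the weight of $d$. Every word has weight at least $3$. Let the weight of a plane $F$ be $7+e_F$. Summing over all its lines, over the lines through $j$, and over the lines missing $j$ gives
\begin{equation}
\label{eq:fano}
e_F\geq0,\qquad 1-\tfrac12e_F\leq x_j^2\leq1+e_F\quad(j\in F).
\end{equation}
So a prescribed set $d$ has weight at least $2-e_{F_d}$. Put $e=\sum_Fe_F$, $\Delta_0=m_0-\mu$, and $\Delta_1=m-\bar m(v)$, so that $\ex(x)=e+\Delta_0+\Delta_1$. Average over $\cR(2/\mu;0)$ and over $\cR^*$, each of which has at least $M$ members. We get $\Delta_0\geq-16e/M$ and $\Delta_1\geq-|\Delta_0|/8-2e/M$. It follows that
$$\ex(x)\geq\tfrac12(e+|\Delta_0|+|\Delta_1|).$$

Now let $\ex(x)\leq\sigma$. All prescribed sets have weight at least $2-O(\sigma)$, and the average weight over $\cR^*$ is $2+O(\sigma)$. Averaging over the other families in (P2) and (P3) gives the rows and walls up to $O(\sigma)$. The last assertion follows from \eqref{eq:sort} and \eqref{eq:fano}.
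\end{proof}

A vector is \emph{normal} if it is positive on the heavy coordinates and negative on at most half of the pool. It is \emph{standard} if it is positive on the heavy coordinates and the pool, and has a constant nonzero sign on each block.

\begin{lemma}
\label{lem:pair}
Let $x,y$ be vertices of excess at most $\sigma\leq4\kappa$, with $x$ standard and $D(x,y)\geq3-2\tau\sigma$. Then $Hy$ contains a normal vector. If $y$ is normal then $\{Z(x),Z(y)\}$ is an $O(\sigma)$-solution, and if in addition $\sigma=0$ then $y=\widehat y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:vertex} and Proposition~\ref{prop:diagonal}, the coordinates of $Z(x)$ and $Z(y)$ are bounded away from zero. So $|\widehat x_j|$ and $|\widehat y_j|$ are comparable for every $j$. For $a,b\geq0$, both $|a-b|b$ and $(a-b)^2$ are at most $|a^2-b^2|$. Hence Lemma~\ref{lem:vertex} gives
\begin{equation}
\label{eq:products}
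\sum_j\big||x_jy_j|-|\widehat x_j\widehat y_j|\big|=O(\sigma).
\end{equation}
Since $\bar m\leq2$, it follows that $\frac14\||x|-|y|\|^2\leq1-c+O(\sigma)$ for a constant $c>0$. Let $s=\{j:x_jy_j<0\}$. By \eqref{eq:word}, for small $\kappa$,
\begin{equation}
\label{eq:margin}
\text{no word $d$ has }\sum_{j\in d\triangle s}|\widehat x_j\widehat y_j|\leq2 .
\end{equation}
In particular $d\triangle s$ cannot consist of at most two heavy coordinates. So the class of $s$ lies in $\{0\}\times\Gamma$. It is therefore the class of a subset of $L$, and of the complement of that subset in $L$. One of the two contains at most half of the pool, and this gives a normal vector in $Hy$.

Now let $y$ be normal, and put $\theta=\mu\,|s\cap L_0|/M\leq\mu/2$. Suppose $\theta>1$. Enlarge $s$ within the pool, if necessary, until its density there is $2/\mu$. The result is in (P1), and the corresponding word violates \eqref{eq:margin}. Thus $\theta\leq1$.

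For a prescribed set $d$, let $\rho(d)$ be the part of $\frac14\|x-g_dy\|^2$ coming from $L$. The corresponding word gives $\rho(d)\geq2-O(\sigma)$. When $d$ ranges over $\cR^*$, the blocks $L_1,\ldots,L_\nu$ contribute on average
$$\tfrac14(m(x)+m(y))+\kappa\sum_{j\in L_1}x_jy_j\leq\tfrac14(m(x)+m(y))+\tfrac\kappa2(m_1(x)+m_1(y))=1+O(\sigma).$$
If $d\cap L_0$ is fixed and contains $s\cap L_0$, the pool contributes $1-\theta+O(\sigma)$. Hence $\theta=O(\sigma)$. By \eqref{eq:products} the pool then contributes $1+O(\sigma)$ for every $d\in\cR^*$, and the average of $\rho$ over $\cR^*$ is at most $2+O(\sigma)$.

We can therefore apply \eqref{eq:sort} to $t_j=x_jy_j$, with $\eps=O(\sigma)$. Together with \eqref{eq:products} this gives
$$\sum_{j\in L_a}x_jy_j=\sqrt{m(x)m(y)}\,Z_a(x)Z_a(y)+O(\sigma)\qquad(1\leq a\leq\nu).$$
The sign is correct because $x$ is standard, so that $\|x-\widehat x\|^2=O(\sigma)$. Averaging $\rho$ over $\cR(1/\mu;q^*+B)$ adds $\sum_aB_a\sum_{j\in L_a}x_jy_j$ to its average over $\cR^*$. So each row holds for $(Z(x),Z(y))$ up to $O(\sigma)$. Finally, if $\sigma=0$ then $\theta=0$ and $x_jy_j$ is constant on each block, whence $y=\widehat y$.
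\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Let $v_0\in V$ be algebraic and put $T=T(v_0)$. Take the models of the points of a $C$-stable solution of value $v_0$, divided by $\sqrt T$. No nontrivial element of $H$ is supported in $L\setminus L_0$, so distinct models lie in distinct orbits. Lemma~\ref{lem:model} now gives (L1) at level $3/T$.

Let $\Sigma$ be $\tau$-admissible at level $3/T_1$, where $T\leq T_1\leq T(0)$, and suppose it contains points $x_k$ near the $a_k^+$. Multiply $\Sigma$ by $\sqrt{T_1}$. Its points become vertices, and the $x_k$ are standard. Let $\sigma\leq4\kappa$ be the largest excess. For $y\in\Sigma$, the multiple of $y$ with $D=3$ has nonnegative excess. So the slack of $y$ is at most $T_1/T(v(y))-1\leq2\sigma/T_1$. Thus $D(x,y)\geq3-2\tau\sigma$ on $\Sigma$.

By Lemma~\ref{lem:pair} we may assume that each $y\in\Sigma$ is normal, and then $Z(y)$ and the $Z(x_k)$ form an $O(\sigma)$-solution. By (S2),
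$$\ex(y)=T_1-T(v(y))\leq T_1-T+4\kappa\cdot O(\sigma).$$
The constant here does not depend on $v_0$. For small $\kappa$ we conclude that $\sigma\leq2(T_1-T)$. Now (L2) follows from (S2) and Lemma~\ref{lem:vertex}, because no coordinate of a model vanishes. Property (L3) follows from (S3) and the case $\sigma=0$ of Lemma~\ref{lem:pair}.

A nonzero linear functional on $\FF_2\times\widetilde\Gamma$ is nonzero on the classes of at least three heavy coordinates. Hence the characters of $H$ on the coordinates are distinct and nontrivial. For a model $x$ and $\eta\neq0$, the function $h\mapsto\langle x,h\eta\rangle$ is then nonzero with mean zero. So the lock is spanning. Lemma~\ref{lem:vertex} gives $3/p_H\geq T(1)\geq T-1$.

For the overlap, take unit vectors with $D(x,x),D(y,y)\geq(1-\delta)p_H$, where $\delta\leq\frac12$, and scale them to squared norm $T(0)/(1-\delta)$. They become vertices. By \eqref{eq:fano}, their squared coordinates are within $O(\delta f+1)$, in the $\ell_1$ norm, of the indicator of the heavy coordinates. Choose a word differing from $s$ in at most three heavy coordinates. Then \eqref{eq:word} gives $D(x,y)=O(\delta f+1)$, with an absolute constant. So $H$ is $\delta_0$-overlapping for an absolute $\delta_0$ and large $f$.

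It remains to fit the parameters. With $\kappa$ fixed, $T(V)=7f+\mu+\bar m(V)$ is an open interval whose length is independent of $\mu$, $M$, and $f$. Choose finitely many $\mu$ such that the intervals $\mu+\bar m(V)$ cover a closed interval of length $14$. Choose one $M$ suitable for all of them. As $f$ runs through the large odd numbers, the intervals $T(V)$ cover a half-line. Finally, $T(v_0)$ is algebraic exactly when $v_0$ is.
\end{proof}

\section{Locks at all scales}
\label{sect:all}

The levels reached so far are close to $0$. In this section we describe a doubling operation which raises the level of a lock, and we iterate it as in a continued fraction expansion. The operation uses an auxiliary group.

\begin{definition}
A \emph{balancer} of \emph{cost} $j$ and constant $\beta\geq1$ is a group $K$ of sign changes, together with a positive vector $c$ with $\|c\|^2=j$ and $D_K(c,c)=1$, such that:
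\begin{itemize}
\item[(B1)] $jD_K(z,z)\leq\|z\|^2$ for all $z$. If $\gamma,E\geq0$ and $\|z\|^2-E\leq j\gamma\leq jD_K(z,z)+E$, then $\sum_k|z_k^2-\gamma c_k^2|\leq\beta E$.
\item[(B2)] $D_K(c,gc)<1$ for every sign change $g\notin K$.
\end{itemize}
\end{definition}

If $z$ and $z'$ both satisfy the hypothesis in (B1), then (B2) and \eqref{eq:word} give
\begin{equation}
\label{eq:balancer}
D_K(z,z')\leq\gamma+2\beta E .
\end{equation}
Also, the characters of $K$ on the coordinates are distinct. Otherwise we could shift weight between two coordinates of $c$ and violate (B1).

\begin{lemma}
\label{lem:balancer}
For each $R=2^k-1\geq3$ there is a family of balancers with a common constant $\beta$ and with rational costs in $\{1\}\cup[\frac73,\infty)$, such that every $u>0$ has a cost in $(u,u+\frac43]$, and every sufficiently large $u$ has a cost in $(u,u+\frac2R]$.
\end{lemma}
\begin{proof}
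We use two kinds of \emph{atoms}. The first is a single coordinate with $c_k^2=1$, of cost $1$. Its even set is the empty set and its odd set is the whole atom. The second has coordinates $\FF_2^{k+1}\setminus0$, with all $c_k^2=1/R$, and has cost $2+1/R$. Its even and odd sets are the sets $\{\varphi=1\}$ and $\{\varphi=0\}$ for linear functionals $\varphi$. In an atom, the weights of the minimal odd sets determine the squared coordinates linearly, and their average is the total weight divided by the cost.

Take an odd number of atoms. Let $K_0$ consist of the $g_d$ such that $d$ meets each atom in an even or an odd set, with an even number of odd sets. Then $D_{K_0}(z,z)$ is the least weight of an odd set in an atom. Summing over the atoms gives (B1), where $j$ is the sum of the costs and $\beta$ depends only on the largest atom.

Enlarge $K_0$ to a maximal group $K$ of sign changes with $D_K(c,c)=1$. Property (B1) persists because $D_K\leq D_{K_0}$. Property (B2) holds by maximality.

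Single coordinates and at most one atom of cost $\frac73$ give the costs $1,\frac73,3,\frac{13}3,5,\ldots$. An odd number of single coordinates and an even number, less than $2R$, of atoms of cost $2+1/R$ give the finer spacing at large costs.
\end{proof}

Let $H$ act on $W$, and let $K$ be a balancer acting on $\RR^O$. Let $H'$ be the $2$-group acting on $W\oplus W\oplus\RR^O$ which is generated by $H\times H\times K$ and the involution $(\xi,\eta,z)\mapsto(\eta,\xi,-z)$. For $y=(\xi,\eta,z)$ and $y'=(\xi',\eta',z')$, its function $D'$ is
\begin{equation}
\label{eq:double}
D'(y,y')=\min\big\{D(\xi,\xi')+D(\eta,\eta')+D_K(z,z'),\ D(\xi,\eta')+D(\eta,\xi')+D_K(z,-z')\big\}.
\end{equation}
Put $\Theta(p)=2+j(1-2p)$.

\begin{proposition}
\label{prop:double}
There is an absolute constant $C$ with the following property. Let $j\in\{1\}\cup[\frac73,\infty)$. Suppose that $H$ is $\delta$-overlapping with $\delta\leq\frac12$, that it has a spanning $\tau$-lock at level $p$, and that
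$$jp_H\leq\tfrac34,\qquad p_H<(1+\tfrac\delta{100})p,\qquad\tau\geq C\big(1/\delta+(\tau'+\beta)jp\big).$$
Then:
\begin{itemize}
\item[(a)] $p_{H'}=1/\Theta(p_H)$, and $H'$ is $\delta'$-overlapping for $\delta'=(1-2p_{H'})/(C\beta)$;
\item[(b)] $H'$ has a spanning $\tau'$-lock at level $1/\Theta(p)$.
\end{itemize}
\end{proposition}
\begin{proof}
Unless stated otherwise, the constants in this proof are absolute. Since the lock is spanning, $H$ fixes no nonzero vector. So $\ov\geq0$ and $p_H<\frac12$.

Let $y=(\xi,\eta,z)$ satisfy $D'(y,y)\geq1$. Put $s=\|\xi\|^2+\|\eta\|^2$ and $b=D(\xi,\xi)+D(\eta,\eta)\leq p_Hs$. The two terms of \eqref{eq:double} give $D_K(z,z)\geq1-b$ and $s-2\geq2\,\ov(\xi,\eta)$. Hence $e=s-2$ and $e'=\|z\|^2-j(1-b)$ are nonnegative. For every real $q$ we have
\begin{equation}
\label{eq:identity}
\|y\|^2-\Theta(q)=(1-jq)e+e'+j(qs-b).
\end{equation}

(a) For $q=p_H$ all three terms are nonnegative. They vanish at $(\sqrt2x,0,\sqrt\gamma\,c)$, where $\gamma=1-2p_H$ and $x$ is a unit vector with $D(x,x)=p_H$. So $p_{H'}=1/\Theta$, with $\Theta=\Theta(p_H)$.

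Let $y,y'$ have squared norm $\Theta/(1-\delta')$, with $D'(y,y),D'(y',y')\geq1$. For both vectors the three terms are $O(\delta'\Theta)$, so (B1) applies with $E=O(\delta'\Theta)$. The smaller of $D_K(z,\pm z')$ is at most $\frac37j\gamma+O(\beta\delta'\Theta)$. This follows from \eqref{eq:balancer} if $j\geq\frac73$, and it is trivial for a single coordinate. Therefore
$$D'(y,y')\leq1+\tfrac37j\gamma+O(\beta\delta'\Theta)=\tfrac12\Theta-\tfrac1{14}(\Theta-2)+O(\beta\delta'\Theta),$$
which proves (a).

(b) Suppose now that $\|y\|^2=\Theta(p)$. Using the involution we may assume $\|\eta\|\leq\|\xi\|$. Write $p_H=(1+\lambda)p$. By \eqref{eq:identity},
\begin{equation}
\label{eq:budget}
\tfrac14e+e'\leq j(b-ps)\leq\lambda s,
\end{equation}
and in particular $s\leq3$. Put $\Delta_\xi=D(\xi,\xi)-p\|\xi\|^2$, and define $\Delta_\eta$ likewise. Then $\Delta_\xi+\Delta_\eta=b-ps\geq0$ and $\Delta_\eta\leq\lambda p\|\eta\|^2$. It follows that $D(\xi,\xi)\geq(1-\delta)p_H\|\xi\|^2$. We claim that
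\begin{equation}
\label{eq:dichotomy}
\Delta_\xi\geq\tfrac12(b-ps)\quad\text{and}\quad\Delta_\xi\geq\tfrac12\delta p\|\eta\|^2 .
\end{equation}
If $D(\eta,\eta)<(1-\delta)p_H\|\eta\|^2$, then $\Delta_\eta\leq-\frac12\delta p\|\eta\|^2$ and the claim follows. Otherwise the overlap property gives $\ov(\xi,\eta)\geq2\delta\|\eta\|^2$. Then $b-ps\geq e/(4j)\geq\delta p\|\eta\|^2\geq2\Delta_\eta$, and the claim follows again.

Thus $\bar y=\xi/\|\xi\|$ has a nonnegative slack $\sigma$ at level $p$, and $\Delta_\xi\leq3p\sigma$. Put $\gamma=1-2p$. From \eqref{eq:budget}, \eqref{eq:dichotomy}, and (B1) with $E=O(jp\sigma)$ we obtain
\begin{equation}
\label{eq:errors}
\|\eta\|^2=O(\sigma/\delta),\qquad e=O(jp\sigma),\qquad\sum_k|z_k^2-\gamma c_k^2|=O(\beta jp\sigma).
\end{equation}
The slack of $y/\|y\|$ at level $1/\Theta(p)$ is $D'(y,y)-1\leq b+\|z\|^2/j-1=O(p\sigma)$.

Consider a set which is $\tau'$-admissible at level $1/\Theta(p)$, scaled by $\sqrt{\Theta(p)}$. Let $\sigma$ now be the largest slack of its vectors $\bar y$. Since $\Theta(p)\leq3j$, its pairs satisfy $D'(y,y')\geq1-O(\tau'jp\sigma)$. The first term of \eqref{eq:double}, with \eqref{eq:balancer} and \eqref{eq:errors}, gives
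$$D(\xi,\xi')\geq2p-O\big((1/\delta+(\tau'+\beta)jp)\sigma\big).$$
Since $\|\xi\|^2$ and $\|\xi'\|^2$ are $2+O(\sigma/\delta)$, the vectors $\bar y$ form a $\tau$-admissible set at level $p$. The same reasoning applies with $p$ replaced by a slightly smaller level, provided $C$ is chosen with room to spare.

The new lock consists of the vectors $(\sqrt2a_k^\pm,0,\sqrt\gamma\,c)$, normalized. Property (L1) is immediate from \eqref{eq:double}. For (L2), allow constants to depend on the lock, and lower the level by $\eps$. Then (L2) for $H$ shows that each $\bar x_k$ is within $O(\eps)$ of $a_k^+$, so its slack is $O(\eps)$. Since the lock is spanning, $\|\eta\|=O(\ov(\xi,\eta))=O(e)$ near it. Now \eqref{eq:errors} gives (L2) for $H'$.

If $\eps=0$, then (L3) for $H$ puts every $\bar y$ in $A$, so all slacks vanish. By \eqref{eq:errors}, after applying an element of $H$, each point has the form $(\sqrt2a_k^+,0,z)$ with $|z|=\sqrt\gamma\,c$. Comparing it with the $k$-th point of the new lock gives $D_K(z,\sqrt\gamma\,c)\geq\gamma$. By (B2) it lies in the orbit of that point. This proves (L3).

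Finally, suppose that the $k$-th point has overlap at most $0$ with $(\xi,\eta,z)$. Then
$$\sqrt2\,\ov(a_k^+,\xi)+\sqrt\gamma\,\ov_K(c,z)\leq0,\qquad\sqrt2\,\ov(a_k^+,\eta)+\sqrt\gamma\,\ov_K(c,-z)\leq0 .$$
As $\ov_K(c,z)+\ov_K(c,-z)\geq0$, we get $\xi=\eta=0$ and $\langle c,gz\rangle=0$ for all $g\in K$. The characters of $K$ are distinct, so $z=0$. Hence the new lock is spanning.
\end{proof}

\begin{theorem}
\label{thm:all}
Every $p_0\in(0,\frac12)$ has an open neighborhood $I$ and a finite orthogonal $2$-group which has a $1$-lock at every algebraic level in $I$.
\end{theorem}
\begin{proof}
Let $C$ be as in Proposition~\ref{prop:double}, and apply Lemma~\ref{lem:balancer} with $R\geq4C$. Given $p_k$, put $u_k=1/p_k-2>0$ and let $j_k$ be the least available cost greater than $u_k$. Define $p_{k+1}$ by
$$1/p_k=2+j_k(1-2p_{k+1}).$$
Then $\rho_k=j_kp_{k+1}=\frac12(j_k-u_k)$ lies in $(0,\frac23]$, and $u_{k+1}=u_k/\rho_k$. So $p_k$ decreases to $0$, and $\rho_k\leq1/R$ for all large $k$. Choose $\bar\rho_k\in(\rho_k,0.7]$, with $\bar\rho_k\leq2/R$ for all large $k$. Set
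$$\delta=\min\Big\{\delta_0,\ \frac12,\ \frac{1-2p_0}{2C\beta}\Big\},\qquad\tau_0=1,\qquad\tau_{k+1}=C\big(1/\delta+(\tau_k+\beta)\bar\rho_k\big).$$
Eventually $C\bar\rho_k\leq\frac12$, so the $\tau_k$ are bounded by some $\tau$.

Only now do we apply Proposition~\ref{prop:base}, with this $\tau$ and with $T_*=3/p_m$ for a large $m$. Call the resulting group $H_m$. For $k=m-1,\ldots,0$, let $H_k$ be the double of $H_{k+1}$ with the balancer of cost $j_k$.

We check the hypotheses of Proposition~\ref{prop:double} by descending induction. The number $\lambda_k=p_{H_k}/p_k-1$ satisfies $\lambda_m=O(p_m)$ and $\lambda_k=2p_{H_k}\rho_k\lambda_{k+1}\leq\lambda_{k+1}$. So for large $m$ we have $\lambda_k<\delta/100$, $j_kp_{H_{k+1}}<\frac34$, and $1-2p_{H_k}\geq\frac12(1-2p_0)$ at every stage. In particular each $H_k$ is $\delta$-overlapping. These inequalities, and $\rho_k<\bar\rho_k$, persist when $p_0$ varies in a small interval $I$ and the costs are kept fixed. The costs are rational, so algebraic levels correspond to algebraic levels. Hence $H_k$ has a spanning $\tau_k$-lock at the level corresponding to any algebraic point of $I$. The group $H_0$ is the one required.
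\end{proof}

\section{Vietoris--Rips complexes of spheres}
\label{sect:main}

We can now assemble the main result.

\begin{theorem}
\label{thm:main}
Every point of $(\frac\pi2,\pi)$ has an open neighborhood $I$ and a dimension $n$ such that $r\in I$ is a critical scale of $\vr{S^n}{-}$ if and only if $\cos r$ is algebraic. For every $n'\geq n$ the critical scales of $\vr{S^{n'}}{-}$ are dense in $I$.
\end{theorem}
\begin{proof}
Let $H$, acting on $\RR^{n+1}$, be given by Theorem~\ref{thm:all}. The level $\frac12(1+\cos r)$ is algebraic exactly when $\cos r$ is. So the first statement follows from Theorem~\ref{thm:lock}(b) and Proposition~\ref{prop:finite}.

For $n'>n$, add $n'-n$ coordinates and enlarge $H$ by all their sign changes. Consider unit vectors $(\xi,w)$ forming a $0$-admissible set at level $p$. Then $D(\xi,\xi)\geq p$, so $\xi/\|\xi\|$ has slack at least $\|w\|^2$. Moreover,
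$$D\big(\xi/\|\xi\|,\xi'/\|\xi'\|\big)\geq p-\max(\|w\|^2,\|w'\|^2).$$
So the vectors $\xi/\|\xi\|$ form a $1$-admissible set. If it has points near all the $a_k^+$ of a $1$-lock, then it lies in $A$. In that case all slacks vanish, and hence so do all $w$. Thus a $1$-lock remains a weak lock in $\RR^{n'+1}$, and Theorem~\ref{thm:lock}(a) applies.
\end{proof}

\begin{corollary}
\label{cor:baire}
Let $K(-)$ be $\vr{S^n}{-}$ or $\cech{S^n}{-}$, and suppose that its critical scales are dense in an open interval $I$. Then $H_*(K(r))$ has infinite dimension for a residual set of $r\in I$.
\end{corollary}
\begin{proof}
Let $I_k$ be the open set of $r\in I$ such that $H_*(K(a))\to H_*(K(b))$ has rank at least $k$ for some $a<r<b$. Suppose that an open subinterval misses $I_k$. Choose $a<b$ in it with maximal rank $\rho$. Since $K(r)$ is the union of the complexes at smaller scales, $H_*(K(r))$ has dimension exactly $\rho$ for $a<r<b$, and all the maps between these groups are isomorphisms. This contradicts the density of the critical scales. So every $I_k$ is dense, and Baire's theorem finishes the proof.
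\end{proof}

In particular the conjecture of \cite{ABV} fails, even if the increasing sequence is replaced by an arbitrary closed countable set. At the scales given by the corollary, no finite subset of the sphere has a Vietoris--Rips complex homotopy equivalent to that of the sphere. This bears on the approximation problem raised in \cite[Section~10]{AA}.

\section{\v{C}ech complexes}
\label{sect:cech}

To transfer the results, we express the \v{C}ech complex through a Vietoris--Rips complex. Give $S^n\times\{0,\pi\}$ the sum metric, and for $0<r<\pi$ put
$$\mathbf B(r)=\vr{S^n\times\{0,\pi\}}{\pi+r}.$$
A finite set is a simplex if its points in different layers project to points at distance less than $r$. The next lemma is a version of Csorba's relation between box complexes and neighborhood complexes \cite{Csorba}.

\begin{lemma}
For $r<s$ we have $H_{i+1}(\mathbf B(s),\mathbf B(r))\cong H_i(\cech{S^n}{s},\cech{S^n}{r})$.
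\end{lemma}
\begin{proof}
The complex $\mathbf B(r)$ is the union of the full simplex on the first layer and the closed stars of the vertices of the second layer. Every finite intersection of these stars is a cone, so their union is contractible by the nerve lemma. This union meets the full simplex in $\cech{S^n}{r}$. Apply the relative Mayer--Vietoris sequence.
\end{proof}

\begin{theorem}
\label{thm:cech}
Critical scales of $\cech{S^n}{-}$ in $(0,\pi)$ have algebraic cosine. Theorem~\ref{thm:main} holds for \v{C}ech complexes, with the same $I$ and $n$.
\end{theorem}
\begin{proof}
By the lemma we may work with $\mathbf B(-)$. The proof of Proposition~\ref{prop:finite} applies to it, using the cosine of the largest distance between projections of points in different layers.

It remains to prove Theorem~\ref{thm:lock} for $\mathbf B(-)$. Use the group $H\times\ZZ/2$, where the second factor exchanges the layers. An invariant simplex consists of two copies of an $H$-invariant set of diameter less than the scale. So the fixed set of $\mathbf B(s)$ is again $\vr{S^n}{s}^H$, and it carries the same cycle and the same cocycle. Use the balls $U_a$, the retraction $f$, and the moments $\Phi$ in both layers. Part (a) is then unchanged.

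In the claim of part (b), invariance of $\Phi(\mu)$ makes the barycenters $m_a$ agree in the two layers. The inequalities $\langle m_a,m_b\rangle\geq\cos r$ and $\langle x,m_b\rangle\geq\cos r$ follow by taking $m_b$ in the opposite layer. These are the only consequences of the diameter bound that were used to show $\rho=0$. So the support of $\mu$ contains both copies of $A$, which is impossible in $\mathbf B(r)$. The rest of the proof is unchanged.
\end{proof}

\section{Concluding remarks}

The dimensions in Theorem~\ref{thm:main} are enormous, because Section~\ref{sect:near} spends a Fano plane on each element of a large group. We have not tried to reduce them, and the method says nothing about spheres of small dimension. It would be interesting to know the least $n$ for which the critical scales of $S^n$ are dense in some interval.

For $n'>n$ we proved density, but not the exact description. The added coordinates destroy property (L2), which is what pins the transition to the diameter of the lock. We do not know whether, for every compact interval in $(\frac\pi2,\pi)$ and all sufficiently large $n$, every scale in the interval with algebraic cosine is critical.

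Finally, our constructions use the curvature of the sphere and its large finite symmetry groups. We do not know whether anything similar happens for the flat tori mentioned in \cite{AA}, or for generic Riemannian metrics.

\end{document}
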